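\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ee}{\textnormal{e}}
\newcommand{\re}{\textnormal{Re}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\mm}{{\mathcal M}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\dd}{\,\textnormal{d}}
\newcommand{\ii}{\textnormal{i}}
\newcommand{\eqd}{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{On the distribution of exponential functionals at a fixed time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Mellin transform of the exponential functional at a deterministic time, jointly with the terminal value. For every L\'evy process we obtain a convergent series and the exact domain of the transform, and for every process with exchangeable increments we obtain a product formula. We also identify the law of $\int_0^t e^{X_v}/(1+ce^{X_v})\dd v$ for all $c>0$. The formulas of Kuznetsov \cite{Kuz} and of Patie and Savov \cite{PS}, which concern L\'evy processes at an exponential time, follow by integration.
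\end{abstract}

\section{Introduction}

Let $X$ be a L\'evy process and let $t>0$. The exponential functional of $X$ over $[0,t]$ is
\[
I(t)=\int_0^t e^{X_v}\dd v .
\]
We write $I_q=I(\ee(q))$, where $\ee(q)$ is an exponential time of rate $q>0$ independent of $X$. This paper is about the transform
\begin{equation}\label{def_M}
\mm_t(u,s)=\e\left[e^{uX_t}I(t)^{s-1}\right].
\end{equation}
When $\re(u)=0$ and $\re(s)=1$ this is the characteristic function of $(X_t,\ln I(t))$, so it determines the law of this pair.

The case of an exponential time is well understood. Building on the work of Cai and Kou \cite{CK}, Kuznetsov \cite[Theorem 1]{Kuz} expressed $\e[I_q^{s-1}]$ as a finite ratio of gamma functions when the Laplace exponent of $X$ is rational. Patie and Savov \cite{PS} then treated all L\'evy processes, replacing the gamma functions by the Bernstein-gamma functions of the Wiener-Hopf factors. See \cite{MS_survey} for a recent survey.

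Much less is known at a fixed time, which is the case needed for Asian options and for processes in a random environment. The law of $I(t)$ is known for Brownian motion with drift \cite{Yor}, and there are formulas for the positive integer moments \cite{SV}. Series for the complex moments have been obtained when $-X$ belongs to a large class of subordinators \cite{BS,PSS}. For general $X$ there is the formula of Chaumont, Hobson and Yor \cite{CHY} for the conditional mean of $1/I(t)$ given $X_t$, there are the convolution identities of Palmowski, Sariev and Savov \cite{PSS}, and there are asymptotic results as $t\to\infty$ (see \cite{MS,PS} and the references therein).

We have three aims. The first is to remove both the exponential time and the independence of increments: Theorem \ref{thm_product} is a fixed-time formula for all processes with exchangeable increments, bridges included. The second is to compute \eqref{def_M} for every L\'evy process, wherever it exists. This is done in Theorem \ref{thm_series} and Proposition \ref{prop_domain}, with no assumption on the process and without the Wiener-Hopf factorization. The third is to enlarge the class of functionals. Theorem \ref{thm_logistic} gives the law of
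\begin{equation}\label{def_J}
J_c(t)=\int_0^t \frac{e^{X_v}}{1+ce^{X_v}}\dd v,\qquad c>0,
\end{equation}
a family which has the exponential functional ($c\to0$) and the occupation time of a half-line (after rescaling $X$) as limiting cases. For rational Laplace exponents this leads to a new finite ratio of gamma functions.

\section{Results}

We start with a c\`adl\`ag process $X$ on $[0,t]$, with $X_0=0$, which is continuous in probability. We say that $X$ has \emph{exchangeable increments} if, for each $n$, its increments over the $n$ intervals of the uniform partition of $[0,t]$ are exchangeable. L\'evy processes and their bridges are examples. By Kallenberg's theorem \cite[Theorem 16.21]{Kal}, such a process can be realized as
\begin{equation}\label{kallenberg}
X_{tv}=\alpha v+\sigma W_v+\sum_{j\ge1}\beta_j\left({\mathbf 1}_{\{\vartheta_j\le v\}}-v\right),\qquad 0\le v\le1.
\end{equation}
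Here $W$ is a Brownian bridge, the $\vartheta_j$ are iid uniform on $[0,1]$, $\sum\beta_j^2<\infty$ a.s., and the three objects $W$, $(\vartheta_j)$ and $(\alpha,\sigma,(\beta_j))$ are independent.

We need two consequences of \eqref{kallenberg}. First, the law of $X$ does not change if the path is cut at finitely many deterministic times and the pieces are reassembled in another order. Second, suppose that the characteristics $\alpha,\sigma,\beta_j$ are constant. Then Hoeffding's lemma and Fatou's lemma give, for every deterministic step function $f$ with $|f|\le p$,
\begin{equation}\label{hoeffding}
\e\Big[\exp\Big(\int_0^t f\dd X\Big)\Big]\le C_p:=\exp\Big(p|\alpha|+\frac{p^2}{2}\Big(\sigma^2+\sum_j\beta_j^2\Big)\Big).
\end{equation}

Below, $U,V,U_1,V_1,\dots$ are independent uniform variables on $[0,1]$, independent of $X$. For $s\in{\mathbb C}$ and $x\in\R$ we define
\[
\kappa_s(x)=\int_0^1(1-\theta+\theta e^x)^{s-1}\dd\theta=\frac{e^{sx}-1}{s(e^x-1)}.
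\]
In particular $\kappa_s(0)=1$ and $\kappa_0(x)=x/(e^x-1)$. The next identity is our main tool.

\begin{proposition}\label{prop_key}
Assume that $X$ has exchangeable increments. Let $0<\tau\le t$, let $Z\ge0$ be a measurable function of $(X_v)_{\tau\le v\le t}$, and let $\Psi\ge0$ be a Borel function. Then
\begin{equation}\label{key}
\tau\,\e\left[Z\,\Psi(UI(\tau))\right]=\int_0^\tau\e\left[Z\,\Psi\big((1-U+Ue^{X_\tau-X_r})I(r)\big)\right]\dd r .
\end{equation}
In particular,
\begin{equation}\label{key_law}
\big(X_t,\;UI(t)\big)\eqd\big(X_t,\;(1-U+Ue^{X_t-X_{Vt}})\,I(Vt)\big).
\end{equation}
\end{proposition}

\begin{proof}
By conditioning we may take the characteristics to be constant. It is enough to consider bounded $Z$ and $\Psi\in C^1_c(0,\infty)$. Put $\Phi(y)=\int_0^1\Psi(\theta y)\dd\theta$. Then $(y\Phi(y))'=\Psi(y)$, and $\Phi$ and $\Phi'$ are bounded. Together with \eqref{hoeffding}, this justifies the uses of Fubini's theorem below. For each $v\in(0,\tau)$, the fundamental theorem of calculus gives
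\begin{equation}\label{ftc}
\Phi(I(\tau))=\Phi(I(v))+\int_v^\tau e^{X_w}\Phi'\big(I(v)+I(\tau)-I(w)\big)\dd w .
\end{equation}

Fix $v<w<\tau$, and let $\tilde X$ be obtained from $X$ by interchanging the pieces of the path over $(v,w]$ and $(w,\tau]$. Then $\tilde X\eqd X$, and the two paths agree on $[0,v]$ and on $[\tau,t]$. Put $r=v+\tau-w$, and let $\tilde I$ be the exponential functional of $\tilde X$. We have
\[
X_w-X_v=\tilde X_\tau-\tilde X_r,\qquad I(\tau)-I(w)=e^{\tilde X_\tau-\tilde X_r}\big(\tilde I(r)-\tilde I(v)\big).
\]
Therefore, with $\eta_r=X_\tau-X_r$,
\[
\e\left[Ze^{X_w}\Phi'\big(I(v)+I(\tau)-I(w)\big)\right]=\e\left[Ze^{\eta_r+X_v}\Phi'\big(I(v)+e^{\eta_r}(I(r)-I(v))\big)\right].
\]
As $w$ runs over $(v,\tau)$, so does $r$. We multiply \eqref{ftc} by $Z$, take expectations and integrate over $v\in(0,\tau)$. In the double integral we integrate first in $v$, substituting $y=I(v)$. The result is
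\[
\tau\,\e[Z\Phi(I(\tau))]=\int_0^\tau\e\Big[Z\Big\{\Phi(I(r))+e^{\eta_r}\int_0^{I(r)}\Phi'\big(y+e^{\eta_r}(I(r)-y)\big)\dd y\Big\}\Big]\dd r .
\]
The expression in braces equals
\[
\frac{e^{\eta_r}\Phi(e^{\eta_r}I(r))-\Phi(I(r))}{e^{\eta_r}-1}=\int_0^1\Psi\big((1-\theta+\theta e^{\eta_r})I(r)\big)\dd\theta ,
\]
where for $\eta_r=0$ the fraction is understood as a limit. This proves \eqref{key}, and \eqref{key_law} is the case $\tau=t$.
\end{proof}

Iterating this identity gives the first formula for the Mellin transform.

\begin{theorem}\label{thm_product}
Assume that $X$ has exchangeable increments and that $s>0$. Put $T_0=t$, $T_n=T_{n-1}V_n^{1/s}$ and $\xi_n=X_{T_{n-1}}-X_{T_n}$. Then for every Borel function $G\ge0$
\begin{equation}\label{product}
\e\left[G(X_t)I(t)^{s-1}\right]=t^{s-1}\,\e\Big[G(X_t)\prod_{n\ge1}\frac{e^{s\xi_n}-1}{s(e^{\xi_n}-1)}\Big].
\end{equation}
The product converges almost surely, and the two sides are finite or infinite together.
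\end{theorem}

\begin{proof}
We may assume that $G$ is bounded and that the characteristics are constant. Write $\bar I(r)=I(r)/r$. Taking $\Psi(y)=y^{s-1}$ in \eqref{key}, we get
\[
\e\left[Z\bar I(\tau)^{s-1}\right]=\int_0^\tau\e\left[Z\kappa_s(X_\tau-X_r)\bar I(r)^{s-1}\right]\frac{sr^{s-1}}{\tau^s}\dd r .
\]
Let $P_n=\prod_{j\le n}\kappa_s(\xi_j)$. Conditionally on $V_1,\dots,V_n$, we can apply this identity with $\tau=T_n$ and $Z=G(X_t)P_n$. By induction,
\begin{equation}\label{finite_n}
\e\left[G(X_t)\bar I(t)^{s-1}\right]=\e\left[G(X_t)P_n\bar I(T_n)^{s-1}\right],\qquad n\ge0.
\end{equation}

As $n\to\infty$ we have $T_n\to0$, hence $X_{T_n}\to0$ and $\bar I(T_n)\to1$ a.s. Moreover,
\[
\kappa_s(x)=e^{(s-1)x/2}\,\frac{\sinh(sx/2)}{s\sinh(x/2)},
\]
and the last fraction is at least one if $s\ge1$ and at most one if $s\le1$. Thus $P_ne^{-(s-1)(X_t-X_{T_n})/2}$ is monotone in $n$, and $P_n$ has a limit in $[0,\infty]$.

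The inequality $|\sinh y|\ge|y|$ gives $\kappa_s(x)\le\int_0^1e^{(s\theta-1/2)x}\dd\theta$. By Jensen's inequality, $P_n^4$ is therefore bounded by an average of variables $\exp(\int f\dd X)$ with step functions $|f|\le4s+2$. So $\e[P_n^4]\le C_{4s+2}$ by \eqref{hoeffding}, and the limit is finite. Next, $\bar I(r)^p\le r^{-1}\int_0^re^{pX_v}\dd v$ for $p\notin[0,1]$, and $\bar I(r)^p\le1+\bar I(r)$ for $p\in[0,1]$. Hence $\e[\bar I(T_n)^{4(s-1)}]$ is also bounded in $n$. The variables on the right of \eqref{finite_n} are thus bounded in $L^2$, and we can pass to the limit.
\end{proof}

\noindent{\bf Remark 1.} If we replace $X$ by $\beta X$ in \eqref{key_law}, take logarithms, divide by $\beta$ and let $\beta\to\infty$, we obtain
\[
\sup_{[0,t]}X\eqd\sup_{[0,Vt]}X+(X_t-X_{Vt})^+ .
\]
This is the recursion behind the stick-breaking representation of the supremum due to Pitman and Uribe Bravo \cite{PUB}. One might hope for a similar representation of $I(t)$ itself, in place of the identity of moments \eqref{product}. There is none: for fixed $s$ and $t$, no measurable $F$ satisfies $I(t)\eqd F((T_n,\xi_n)_{n\ge1},U)$ for all L\'evy processes. Indeed, the case $X\equiv0$ forces $F=t$ a.s.\ on the event that all $\xi_n$ vanish. If $X$ is the difference of two independent Poisson processes, this event is strictly more likely than the absence of jumps on $[0,t]$, whose probability is $\p(I(t)=t)$.
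\medskip

Now let $X$ be an arbitrary L\'evy process, with L\'evy measure $\Pi$. The set
\[
\D=\Big\{a\in\R:\ \int_{|x|>1}\frac{e^{ax}}{1+e^x}\,\Pi(\textnormal{d}x)<\infty\Big\}
\]
is an interval which always contains $[0,1]$. For complex $u$ and $s$ we define
\begin{equation}\label{def_h}
k(x)=se^{ux}\kappa_s(x)=\frac{e^{(u+s)x}-e^{ux}}{e^x-1},\qquad h(r)=\frac{\e[k(X_r)]-s}{r}.
\end{equation}
We write $h^{*n}$ for the convolution powers of $h$ on $[0,\infty)$, and $(s)_m=s(s+1)\cdots(s+m-1)$.

\begin{theorem}\label{thm_series}
Assume that $\re(u)$ and $\re(u+s)$ belong to $\D$, and that $\re(s)\notin\{0,-1,-2,\dots\}$. Then $h\in C^\infty[0,\infty)$ and the expectation \eqref{def_M} converges absolutely. If $\re(s)>0$, then for all $t>0$
\begin{equation}\label{series}
\mm_t(u,s)=t^{s-1}+\sum_{n\ge1}\frac1{n!}\int_0^t(t-r)^{s-1}h^{*n}(r)\dd r .
\end{equation}
More generally, for any integer $m\ge0$ with $\re(s)+m>0$,
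\begin{equation}\label{series_m}
(s)_m\,\mm_t(u,s)=\frac{\textnormal{d}^m}{\textnormal{d}t^m}\Big[t^{s+m-1}+\sum_{n\ge1}\frac1{n!}\int_0^t(t-r)^{s+m-1}h^{*n}(r)\dd r\Big].
\end{equation}
\end{theorem}

\begin{proof}
Put $a=\re(u)$ and $b=\re(u+s)$, and fix $T>t$. Write $X=Y+Y'$, where the compound Poisson process $Y'$ collects the jumps of modulus greater than one. Then $Y$ is independent of $Y'$, and $Y^*=\sup_{[0,T]}|Y|$ has all exponential moments \cite[Section 25]{Sato}. For $N\ge1$, let $X^{(N)}$ be $X$ with the jumps of modulus greater than $N$ removed, and let $h_N$ and $\mm^{(N)}_t$ be the corresponding functions.

\emph{Step 1: regularity.} Let $\omega(x)=\max(e^{p_+x},e^{-p_-x})$, where $p_+=\max(a-1,b-1,0)$ and $p_-=\max(-a,-b,0)$. Then $\omega\ge1$ and $\omega(x+y)\le\omega(x)\omega(y)$, and $\int_{|x|>1}\omega\dd\Pi<\infty$ because $a,b\in\D$. On $[0,T]$, both $\omega(X_r)$ and $\omega(X^{(N)}_r)$ are bounded by the integrable variable $e^{(p_++p_-)Y^*}\prod_j\omega(x_j)$, where $x_j$ are the jumps of $Y'$ up to time $T$.

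Consider the smooth functions $\varphi$ such that $\varphi$ and each of its derivatives is $O(\omega)$. This class contains $k$, and the integro-differential generator $L$ of $X$ maps it into itself. By It\^o's formula, $\e[\varphi(X_r)]=\varphi(0)+\int_0^r\e[L\varphi(X_v)]\dd v$ for $\varphi$ in this class. Since $k(0)=s$, it follows that $h$ is smooth on $[0,\infty)$, with
\[
h^{(j)}(r)=\int_0^1\theta^j\,\e\big[L^{j+1}k(X_{\theta r})\big]\dd\theta,\qquad j\ge0 .
\]
The same formula for $X^{(N)}$ shows that each $h_N^{(j)}$ is bounded on $[0,T]$ uniformly in $N$. Also $h_N(r)\to h(r)$ for $r>0$, by dominated convergence. By the Arzel\`a-Ascoli theorem, $h_N\to h$ in $C^m[0,T]$ for every $m$.

Iterating the identity $(\varphi*\chi)'=\varphi(0)\chi+\varphi'*\chi$ shows that convolution is a bounded bilinear map on $C^m[0,T]$. Hence $H=\sum_{n\ge1}h^{*n}/n!$ converges in this space and depends analytically on $h$. The bracket in \eqref{series_m} equals
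\[
t^{s+m-1}+t^{s+m}\int_0^1(1-\theta)^{s+m-1}H(\theta t)\dd\theta .
\]
So the right-hand side of \eqref{series_m} is an analytic function of $(s,h)$ on $\{\re(s)>-m\}\times C^m[0,T]$.

\emph{Step 2: bounded jumps.} Assume that $X$ has bounded jumps. Let $u$ be real and $s>0$, and put $f(t)=\mm_t(u,s)$. We apply \eqref{key} with $\tau=t$, $Z=e^{uX_t}$ and $\Psi(y)=y^{s-1}$. The increments are independent and stationary, so
\begin{equation}\label{volterra}
tf(t)=\int_0^t\big(s+rh(r)\big)f(t-r)\dd r .
\end{equation}
The exponential moments of $\sup_{[0,t]}|X|$ are finite and grow at most exponentially in $t$. Therefore $f$ is continuous, $f(t)\sim t^{s-1}$ as $t\to0$, and $t^{1-s}f(t)$ and $h(t)$ are $O(e^{Ct})$ for some $C$. For large $q$, the Laplace transform of \eqref{volterra} reads $-\hat f'(q)=(s/q-\hat h'(q))\hat f(q)$. As $q\to\infty$ we have $\hat f(q)\sim\Gamma(s)q^{-s}$ and $\hat h(q)\to0$. Thus
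\[
\hat f(q)=\Gamma(s)q^{-s}\exp(\hat h(q)).
\]
Expanding the exponential, which is legitimate because $|h|$ has a finite Laplace transform, we obtain \eqref{series}. Differentiation under the integral sign then gives \eqref{series_m}.

Since the jumps are bounded, $\mm_t(u,s)$ is entire in $(u,s)$. So is the map $(u,s)\mapsto h\in C^m[0,T]$, because it is locally bounded and $h(r)$ is entire for each $r$. By Step 1 and analytic continuation, \eqref{series_m} holds for all $u\in{\mathbb C}$ and $\re(s)>-m$.

\emph{Step 3: the general case.} Let $\Omega_N$ be the event that $X$ has no jumps of modulus greater than $N$ on $[0,t]$. It is independent of $X^{(N)}$, so
\begin{equation}\label{truncate}
\e\left[e^{uX_t}I(t)^{s-1};\,\Omega_N\right]=\p(\Omega_N)\,\mm^{(N)}_t(u,s).
\end{equation}
By Steps 1 and 2, $(s)_m\mm_t^{(N)}(u,s)$ converges to the right-hand side of \eqref{series_m}. The same is true with $(a,b-a)$ in place of $(u,s)$, and $(b-a)_m\ne0$ by assumption. Monotone convergence in \eqref{truncate} now shows that $\mm_t(a,b-a)<\infty$, which is the absolute convergence. Dominated convergence in \eqref{truncate} gives \eqref{series_m}.
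\end{proof}

\noindent{\bf Remark 2.} The series involves only the one-dimensional distributions of $X$, and it converges quickly. If $\gamma=\re(s)>0$ and $|h|\le C$ on $[0,t]$, the $n$-th term of \eqref{series} is bounded by
\[
\frac{\Gamma(\gamma)\,t^{\gamma-1}(Ct)^n}{n!\,\Gamma(n+\gamma)}.
\]
The theorem always applies when $\re(u)=0$ and $\re(s)=1$, so it gives the characteristic function of $(X_t,\ln I(t))$ for every L\'evy process. As a check, take $u=0$ and $s=1/2$, so that $k(x)+k(-x)=1$. If $X$ is symmetric then $h\equiv0$, and we find the identity $\e[I(t)^{-1/2}]=t^{-1/2}$ of \cite{PSS}.
\medskip

We now determine exactly where the transform exists. Absolute convergence depends only on $\re(u)$ and $\re(s)$, so it is enough to consider real parameters. For $u=0$, the existence of negative moments was studied in \cite{PS}.

\begin{proposition}\label{prop_domain}
Let $u,s\in\R$ and $(u,s)\ne(1,-1)$. Then $\mm_t(u,s)<\infty$ if and only if
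\begin{equation}\label{cond1}
\int_{|x|>1}e^{ux}\kappa_s(x)\,\Pi(\textnormal{d}x)<\infty .
\end{equation}
For $s\ne0$, this condition says that $u\in\D$ and $u+s\in\D$. At the remaining point, $\mm_t(1,-1)<\infty$ if and only if
\begin{equation}\label{cond2}
\int_{x>1}\int_{y<-1}\min(x,|y|)\,\Pi(\textnormal{d}y)\,\Pi(\textnormal{d}x)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Put $a=u$ and $b=u+s$. If $s\ne0$, then $e^{ux}\kappa_s(x)$ is comparable to $(e^{ax}+e^{bx})/(1+e^x)$ for $|x|>1$. This gives the stated form of \eqref{cond1}.

After a linear time change we may take $t=1$. The variable $e^{uX_1}I(1)^{s-1}$ differs from the same variable for $Y'$ by a factor between $e^{-CY^*}$ and $e^{CY^*}$. So we may also take $X=Y'$. Given that there is exactly one jump on $[0,1]$, of size $x$, the conditional mean of this variable is $e^{ux}\kappa_s(x)$. Hence \eqref{cond1} is necessary. Assume from now on that it holds. By Theorem \ref{thm_series}, only $s\in\{0,-1,-2,\dots\}$ remains.

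Let $s=0$. For bounded jumps, divide \eqref{series_m} with $m=1$ by $s$ and let $s\to0$. This gives $\mm_1(u,0)=\e[e^{uX_1}\kappa_0(X_1)]$, which is the formula of \cite{CHY}. It extends to all $X$ by monotone convergence, as in \eqref{truncate}. The function $1+e^{ux}\kappa_0(x)$ is comparable to $(1+x^-)e^{-ux^-}$ if $u\le0$, to $1$ if $0<u<1$, and to $(1+x^+)e^{(u-1)x^+}$ if $u\ge1$. These functions are submultiplicative, so \eqref{cond1} implies $\mm_1(u,0)<\infty$.

Let $s$ be a negative integer. If $a$ or $b$ is an interior point of $\D$, we move it slightly in both directions and conclude by Theorem \ref{thm_series} and H\"older's inequality. (When $(a,b)=(1,0)$, one tail of $\Pi$ then decays exponentially, so \eqref{cond2} holds.) We are left with the case $\D=[b,a]$, in which $b\le0$ and $a\ge1$. Put $p=1-s$, so that $p\ge2$, with equality only for $(a,b)=(1,0)$.

Condition on there being $n\ge2$ jumps, of sizes $x_1,\dots,x_n$, and put $S_\pm=\sum_jx_j^\pm$. Let $\theta$ and $1-\theta'$ be the times of the first and the last jump. The density of $(\theta,\theta')$ is at most $n^2$, and
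\begin{equation}\label{three_terms}
3I(1)\ge e^{-S_-}+\theta+\theta'e^{S_+-S_-}.
\end{equation}
Substituting $\theta=ye^{-S_-}$ and $\theta'=y'e^{-S_+}$, we bound the conditional mean of $e^{aX_1}I(1)^{-p}$ by
\[
3^pn^2\,e^{(a-1)S_+-bS_-}\int_0^{e^{S_-}}\!\!\int_0^{e^{S_+}}\frac{\textnormal{d}y'\dd y}{(1+y+y')^{p}} .
\]
If $p>2$, the double integral is bounded, and the exponential factor is $\prod_j\omega(x_j)$, with $\omega$ as in the previous proof. If $p=2$, the exponential factor is one, and the double integral is at most
\[
1+\min(S_+,S_-)\le1+\sum_{i\ne j}\min(x_i^+,x_j^-).
\]
Averaging over the jump sizes and over the Poisson variable $n$ gives a finite result, provided that \eqref{cond2} holds when $p=2$.

Finally, let $p=2$ and consider a negative jump followed by a positive one, with no other jumps. Then $I(1)$ is at most the right-hand side of \eqref{three_terms}, and $(\theta,\theta')$ has density $2$ on $[0,1/2]^2$. With $R=e^{\min(S_+,S_-)}/2$, the conditional mean is at least
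\[
2\int_0^R\!\!\int_0^R\frac{\textnormal{d}y'\dd y}{(1+y+y')^2}=2\ln\frac{(1+R)^2}{1+2R}\ge2\big(\min(S_+,S_-)-\ln4\big).
\]
So \eqref{cond2} is necessary.
\end{proof}

Suppose that \eqref{def_M} converges absolutely and $\re(s)\in\{0,-1,-2,\dots\}$. By dominated convergence, $\mm_t(u,s)$ is the limit of $\mm_t((1-\epsilon)u,(1-\epsilon)s+\epsilon)$ as $\epsilon\to0^+$, and Theorem \ref{thm_series} applies at these points. Thus \eqref{series_m} determines the transform on the whole of its domain.

To return to an exponential time, let
\[
\nu_q(\textnormal{d}x)=\int_0^\infty r^{-1}e^{-qr}\,\p(X_r\in\textnormal{d}x)\dd r,\qquad x\ne0 .
\]
It is classical that $\nu_q$ integrates $\min(1,|x|)$, and that $\e[e^{zX_{\ee(q)}}]=\exp\int(e^{zx}-1)\nu_q(\textnormal{d}x)$ for $z\in\ii\R$ (see \cite[Chapter 9]{Sato}).

\begin{corollary}\label{cor_exp}
For every L\'evy process, $q>0$ and $0\le\re(u)<\re(u+s)\le1$,
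\begin{equation}\label{exp_time}
\e\left[e^{uX_{\ee(q)}}I_q^{s-1}\right]=\Gamma(s)\,q^{1-s}\exp\left(\int_\R\Big(\frac{e^{(u+s)x}-e^{ux}}{e^x-1}-s\Big)\nu_q(\textnormal{d}x)\right).
\end{equation}
\end{corollary}

\begin{proof}
In this range $k$ is bounded, and hence so is $h$. We can therefore integrate \eqref{series} term by term against $qe^{-qt}\dd t$, which gives $\Gamma(s)q^{1-s}\exp(\hat h(q))$. The same computation at $(\re(u),\re(s))$ shows that the left-hand side converges absolutely. Since $k(x)-s=O(\min(1,|x|))$, Fubini's theorem gives $\hat h(q)=\int(k-s)\dd\nu_q$.
\end{proof}

\noindent{\bf Remark 3.} For $u=0$, formula \eqref{exp_time} is a form of the theorem of Patie and Savov \cite{PS}. The two half-lines produce their two Bernstein-gamma functions, through the integral representation recalled in \cite[Section 2]{MS_survey}. In particular, for $u=0$ and $0<\re(s)<1$, the series \eqref{series} could also be derived from their result by Laplace inversion.

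To recover the theorem of \cite{Kuz}, assume that $\psi(z)=\ln\e[e^{zX_1}]$ is rational, and write
\[
q-\psi(z)=A_q\,\frac{\prod(\zeta_j-z)\prod(\hat\zeta_j+z)}{\prod(\rho_j-z)\prod(\hat\rho_j+z)},\qquad
\G_q(s)=\frac{\prod\Gamma(1+\zeta_j-s)\prod\Gamma(\hat\rho_j+s)}{\prod\Gamma(1+\rho_j-s)\prod\Gamma(\hat\zeta_j+s)} .
\]
Here $\zeta_j,\hat\zeta_j,\rho_j,\hat\rho_j$ have positive real parts and are repeated according to multiplicity, and $\zeta_*=\min\re(\zeta_j)$. By Frullani's integral, $\nu_q$ has density $x^{-1}(\sum e^{-\zeta_jx}-\sum e^{-\rho_jx})$ for $x>0$, and the analogous density with hats for $x<0$. Malmst\'en's formula for $\ln\Gamma$ gives
\begin{align*}
\exp\int_0^\infty\Big(\frac{e^{sx}-1}{e^x-1}-s\Big)\frac{e^{-\zeta x}}{x}\dd x&=\frac{\zeta^s\,\Gamma(1+\zeta-s)}{\Gamma(1+\zeta)},\\
\exp\int_0^\infty\Big(\frac{e^{-sx}-1}{e^{-x}-1}-s\Big)\frac{e^{-\zeta x}}{x}\dd x&=\frac{\zeta^s\,\Gamma(\zeta)}{\Gamma(\zeta+s)} .
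\end{align*}
Since $\G_q(0)/\G_q(1)=q/A_q$, formula \eqref{exp_time} and analytic continuation yield
\begin{equation}\label{kuz}
\e\left[I_q^{s-1}\right]=A_q^{1-s}\,\Gamma(s)\,\frac{\G_q(s)}{\G_q(1)},\qquad0<\re(s)<1+\zeta_* .
\end{equation}
This is \cite[Theorem 1]{Kuz}; the case $q=0$ follows by letting $q\to0^+$.
\medskip

We finish with the functional \eqref{def_J}, for which exchangeability is again the only assumption needed.

\begin{theorem}\label{thm_logistic}
Assume that $X$ has exchangeable increments and that $c>0$. Let $\tau_c\in(0,t)$ be the unique solution of $I(\tau_c)=I(t)/(1+ce^{X_t})$. Then
\begin{equation}\label{logistic}
\big(X_t,\;t-cJ_c(t)\big)\eqd\big(X_t,\;\tau_c\big).
\end{equation}
\end{theorem}

\begin{proof}
Put $\ell(y)=1/(1+ce^y)$, so that $t-cJ_c(t)=\int_0^t\ell(X_v)\dd v$. Let $\delta=t/n$, and arrange the increments $\Delta_j=X_{j\delta}-X_{(j-1)\delta}$, $1\le j\le n$, in a row. We remove them one at a time, as follows. Let $S_j$ be the sum of the first $j$ increments removed, with $S_0=0$, and let $\epsilon_{j+1}={\mathbf 1}_{\{U_{j+1}\le\ell(S_j)\}}$. At step $j+1$ we remove the leftmost remaining increment if $\epsilon_{j+1}=1$, and the rightmost one otherwise.

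We claim that the sequence of removed increments has the same law as $\Delta=(\Delta_1,\dots,\Delta_n)$. Fix the values of $U_1,\dots,U_n$. For $y\in\R^n$, let $\epsilon(y)\in\{0,1\}^n$ be the word that the rule produces when the successive removed values are $y_1,\dots,y_n$. For a word $w\in\{0,1\}^n$, let $\pi_w\Delta$ be the permutation of $\Delta$ obtained by removing increments as $w$ prescribes. The $j$-th letter of $\epsilon(y)$ depends only on $y_1,\dots,y_{j-1}$, so by induction the procedure follows $w$ if and only if $\epsilon(\pi_w\Delta)=w$. For bounded measurable $F$, exchangeability gives
\[
\sum_w\e\big[F(\pi_w\Delta);\,\epsilon(\pi_w\Delta)=w\big]=\sum_w\e\big[F(\Delta);\,\epsilon(\Delta)=w\big]=\e[F(\Delta)].
\]
This proves the claim. Since $S_n=X_t$, it follows that
\begin{equation}\label{riemann}
\Big(X_t,\;\delta\sum_{j<n}\ell(S_j)\Big)\eqd\Big(X_t,\;\delta\sum_{j<n}\ell(X_{j\delta})\Big).
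\end{equation}

Let $l_j=\epsilon_1+\dots+\epsilon_j$, and put $r_j=l_j\delta$ and $r_j'=t-(j-l_j)\delta$. Then $S_j=X_{r_j}+X_t-X_{r_j'}$. Consider
\[
M=\delta\sum_{j<n}\big(\epsilon_{j+1}-\ell(S_j)\big),\qquad
M'=\delta\sum_{j<n}\Big(\epsilon_{j+1}\,ce^{X_{r_j}}-(1-\epsilon_{j+1})\,e^{X_{r_j'}-X_t}\Big).
\]
Conditionally on $X$, both are sums of bounded martingale differences. For $M'$ this follows from the identity $1-\ell(S_j)=ce^{S_j}\ell(S_j)$. Their conditional variances are $O(1/n)$, so $M$ and $M'$ tend to zero in probability. On the other hand,
\[
M'=c\,\delta\sum_{i=0}^{l_n-1}e^{X_{i\delta}}-e^{-X_t}\,\delta\sum_{i=l_n+1}^{n}e^{X_{i\delta}} .
\]
The Riemann sums of a c\`adl\`ag function converge uniformly with respect to the endpoints. Hence $cI(r_n)-e^{-X_t}(I(t)-I(r_n))\to0$ in probability. The function $r\mapsto cI(r)-e^{-X_t}(I(t)-I(r))$ is continuous and strictly increasing, and it vanishes at $\tau_c$. Therefore $r_n\to\tau_c$, and $\delta\sum_{j<n}\ell(S_j)=r_n-M\to\tau_c$, in probability. Letting $n\to\infty$ in \eqref{riemann} gives \eqref{logistic}.
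\end{proof}

\begin{corollary}\label{cor_logistic}
Let $X$ be a L\'evy process, and let $\hat I$ be the exponential functional of an independent copy of $-X$.
\begin{itemize}
\item[(i)] For $0<y<t/c$ we have
\begin{equation}\label{ratio}
\p\big(J_c(t)\le y\big)=\p\big(c\,I(t-cy)\le\hat I(cy)\big).
\end{equation}
The characteristic function of $\ln(I(r)/\hat I(r'))$ is $\mm_r(0,1+\ii z)\,\mm_{r'}(\ii z,1-\ii z)$, $z\in\R$, and both factors are given by \eqref{series}.
\item[(ii)] Assume that $\psi$ is rational. Let $q,\lambda>0$ and $\tilde q=q+\lambda$. In the notation of Remark 3, for $0<\re(z)<\min(1,\zeta_*)$,
\begin{equation}\label{new_gamma}
\int_0^\infty\Big(1-\e\big[e^{-\lambda cJ_c(\ee(q))}\big]\Big)\frac{\textnormal{d}c}{c^{1+z}}
=\frac{\lambda}{\tilde q}\,\frac{\pi}{\sin(\pi z)}\Big(\frac{A_{\tilde q}}{A_q}\Big)^{z}\,
\frac{\G_q(1+z)\,\G_{\tilde q}(0)}{\G_q(1)\,\G_{\tilde q}(z)} .
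\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
Put $r=t-cy$. By \eqref{logistic}, $\p(J_c(t)\le y)=\p(\tau_c\ge r)$. The event $\{\tau_c\ge r\}$ is the event that $cI(r)\le\int_r^te^{X_v-X_t}\dd v$. This integral is independent of $I(r)$, and by time reversal it has the law of $\hat I(t-r)$. This proves \eqref{ratio}. The characteristic function follows from $\hat I(r')\eqd e^{-X_{r'}}I(r')$.

For (ii), note that $0<cJ_c(t)<t$. By \eqref{ratio},
\[
1-\e\big[e^{-\lambda cJ_c(\ee(q))}\big]=\int_0^\infty\!\!\int_0^\infty q\lambda e^{-qr-\tilde qr'}\,\p\big(\hat I(r')<cI(r)\big)\dd r\dd r'=\frac{\lambda}{\tilde q}\,\p\big(\hat I_{\tilde q}<cI_q\big),
\]
with $I_q$ and $\hat I_{\tilde q}$ independent. The left-hand side of \eqref{new_gamma} therefore equals $\lambda(\tilde qz)^{-1}\e[I_q^z]\,\e[\hat I_{\tilde q}^{-z}]$. Replacing $X$ by $-X$ leaves $A_{\tilde q}$ unchanged and turns $\G_{\tilde q}(s)$ into $1/\G_{\tilde q}(1-s)$. It remains to apply \eqref{kuz} twice and to use the reflection formula for the gamma function.
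\end{proof}

\noindent{\bf Remark 4.} Replace $X$ by $\beta X$, put $c=e^{-\beta x}$ and let $\beta\to\infty$. Then $cJ_c(t)$ tends to the time spent above $x$, provided that $X$ spends no time at $x$. In this limit \eqref{ratio} turns into the identity of Wendel, Port and Dassios \cite{Das}, which writes a quantile of a L\'evy process as the sum of a supremum and an independent infimum. See also Chaumont \cite{Cha} for the case of exchangeable increments.

\section{Acknowledgements}

Several ideas used here come from earlier work. Rearranging increments in order to compute moments of $I(t)$ goes back to Chaumont, Hobson and Yor \cite{CHY}, who used cyclic shifts. The form of Theorem \ref{thm_product} was suggested by the stick-breaking construction in \cite{PUB}. Removing increments from the two ends of a row is a randomized version of the argument behind Sparre Andersen's equivalence principle, as presented in \cite[Section XII.8]{Feller}.

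\end{document}
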